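# The Island of the Driven FitzHugh-Nagumo Oscillator: Boundedness, Shoreline and Subharmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regime map of the sinusoidally driven excitable FitzHugh-Nagumo oscillator is studied analytically. For every recovery rate $\epsilon>0$, all solutions lock to a single period-1 response outside a bounded set of source frequencies and amplitudes. As $\epsilon\to0$, the high-frequency shoreline of this island is the curve $\omega\ln(1/\epsilon)=A(c)$, where $\omega$ is the angular frequency, $c$ is the amplitude, and $A$ is given by explicit integrals. On one side of the curve the period-1 response attracts every solution. On the other it is unstable through period doubling. Inside the island there is a stable subharmonic with $m$ large pulses in $n$ source periods for every reduced fraction $0<m/n<1$, and it lies near a level curve of an explicit function.

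> Simulations and circuit measurements show that a periodically driven excitable unit fails to follow its source on an island in the frequency-amplitude plane. Such methods cover a finite window at one choice of time scales, and they can miss coexisting attractors. Here the island is proved to be bounded. Its high-frequency edge is found exactly in the limit of slow recovery, and the two observed families of subharmonics are shown to belong to one family indexed by the rational numbers.

## I. INTRODUCTION

The FitzHugh-Nagumo (FHN) equations [1,2] describe an excitable membrane by a fast voltage and a slow recovery variable. Their response to a periodic source includes phase locking, period adding and chaos, and has been studied for decades [3–6].

Hellen [7] recently assembled a regime map for a sinusoidal source from numerical continuation and circuit measurements at $\epsilon=0.01$. The period-1 (P1) response is unstable on an island. The island contains the subharmonics P$n$, with one large pulse in $n$ source periods, and the "period-$n$" subharmonics, with $n-1$ large pulses. Stable P5 and P7 regions were not found, and the reported borders are period doublings and limit points.

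That map leaves four questions open. Is there further complex behavior arbitrarily far away in the parameter plane? Is P1 the only attractor outside the island? What determines the shoreline? Which subharmonics can occur?

We address these questions by proof. Theorem 1 bounds the island and excludes invariant tori. It holds for every $\epsilon$, including $0.01$. Theorem 2 gives the exact high-frequency shoreline as $\epsilon\to0$, with global attraction outside it. Theorem 3 constructs stable subharmonics with every rational firing ratio. No simulations are used.

## II. FITZHUGH-NAGUMO EQUATIONS

The system of Ref. [7] is
$$\dot u=(1-u)u(u-a)-v+i+c\cos\omega t,\qquad \dot v=\epsilon(u-bv),$$
with $a=1/4$, $b=1$ and $i=1/10$. We keep these three values and vary $\epsilon>0$, $\omega=2\pi f>0$ and $c\ge0$. The source period is $T=2\pi/\omega$, the phase is $\theta=\omega t$, and $L=\ln(1/\epsilon)$.

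With $x=u-\frac5{12}$ and $y=v-\frac1{10}-\frac{35}{864}$, the equations become
$$\dot x=g(x)-y+c\cos\omega t,\qquad \dot y=\epsilon(x-y+\beta),\tag{1}$$
where
$$g(x)=kx-x^3,\qquad k=\tfrac{13}{48},\qquad \beta=\tfrac{1193}{4320}\approx0.2762 .$$
The folds of $g$ are at $x=\pm s$, with $s=\sqrt{k/3}\approx0.3005$. There $g=\pm c_0$, with $c_0=2s^3\approx0.05425$.

The function $\varphi(x)=x+\beta-g(x)$ is increasing, and
$$\varphi(-\tfrac13)<0<\varphi(-s)=\beta+c_0-s .$$
Equation (1) gives
$$\frac{d}{dt}\Big(x-\frac y\epsilon\Big)=-\varphi(x)+c\cos\omega t .\tag{2}$$
Writing $\langle\cdot\rangle$ for a time average, every periodic orbit therefore satisfies
$$\langle\varphi(x)\rangle=0,\qquad \langle y\rangle=\langle x\rangle+\beta .\tag{3}$$

The vector field points strictly into the rectangle $|x|\le r$, $|y|\le r+0.3$ whenever $r^3-(1+k)r>c+0.3$. Every solution enters such a rectangle, and every compact invariant set lies in it. By Brouwer's theorem the period map $\Pi$ has a fixed point, so a P1 orbit exists. For $c\le1$ we take $r=3/2$ and call the rectangle $Q$. The range $c\le1$ is more than five times the height of the island in Ref. [7].

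We call the system **entrained** if it has an asymptotically stable P1 orbit to which every solution converges.

## III. BIFURCATION ANALYSIS METHOD

Three lemmas take the place of numerical continuation. The first turns Eq. (3) into average contraction.

**Lemma 1.** For $x\ge-3/2$, $\;g'(x)\le\frac32\varphi(x)-\frac1{360}$.

*Proof.* We have
$$\varphi-\tfrac23g'=x^3+2x^2+\tfrac{35}{48}x+\tfrac{413}{4320}=(x+\tfrac32)(x+\tfrac14)^2-\tfrac{x}{12}+\tfrac1{540}.$$
This is at least $1/540$, by the first expression when $x\ge0$ and by the second when $-3/2\le x\le0$. ∎

Next consider an orbit of period $\tau$, and put $p(t)=g'(x(t))$. If $c\le1$, Lemma 1 and Eq. (3) give $\langle p\rangle\le-1/360$. After multiplication by $e^{\epsilon t}$, the variational equation is
$$\dot\xi=(p+\epsilon)\xi-\eta,\qquad \dot\eta=\epsilon\xi .$$
Its monodromy matrix has determinant $d=\exp\int_0^\tau(p+\epsilon)$.

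Expand this matrix in powers of the off-diagonal coefficients. A term of the trace is a closed path alternating between the two components, so
$$\operatorname{tr}=1+d-\epsilon K_1+\epsilon^2K_2-\cdots .\tag{4}$$
Here $K_j$ is the integral of $\exp\int_U(p+\epsilon)$ over the endpoints of all unions $U$ of $j$ disjoint arcs of $\mathbb R/\tau\mathbb Z$. In particular,
$$K_1=\int_0^\tau\!\!\int_{t-\tau}^t e^{\int_\sigma^t(p+\epsilon)}\,d\sigma\,dt,\qquad K_j\le\frac{K_1^j}{j!},\qquad K_j\le\tau^{2j}e^{\int_0^\tau(p+\epsilon)^+}.\tag{5}$$
The first inequality follows by dropping disjointness, and the second by bounding the integrand.

**Lemma 2.** If $c\le1$, $\epsilon<1/360$ and $\epsilon K_1\le1$, the orbit is asymptotically stable.

*Proof.* Put $\kappa=\epsilon K_1$. By Eqs. (4) and (5), the characteristic polynomial is at least $2\kappa+1-e^\kappa>0$ at $1$, and at least $3-e^\kappa>0$ at $-1$. Since $0<d<1$, both roots lie inside the unit circle. The multipliers are $e^{-\epsilon\tau}$ times these roots. ∎

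For global questions, compare any solution with a P1 orbit $(x_*,y_*)$. The differences $D=x_*-x$ and $E=y-y_*$ obey
$$\dot D=qD+E,\qquad \dot E=-\epsilon(D+E),\tag{6}$$
where $q$ is the secant slope of $g$:
$$q=k-(x^2+xx_*+x_*^2)\le k-\tfrac34x_*^2 .$$
The next lemma needs contraction on only one side of the P1 orbit.

**Lemma 3.** Let $c\le1$, $0<\gamma\le1\le K$ and $\epsilon K<\gamma^2$. Suppose that for every solution in $Q$,
$$\int_\sigma^t q\le\ln K-3\gamma(t-\sigma)\tag{7}$$
on every interval $[\sigma,t]$ where $D>0$ and $0\le E\le\gamma D$. Then every solution converges to $(x_*,y_*)$.

*Proof.* A nonzero solution $(D,E)$ crosses the coordinate axes transversally and always clockwise. So it either ends in one quadrant or crosses the first quadrant completely.

In the first case $D$ eventually has one sign. Since $(D+E/\epsilon)^{\displaystyle\cdot}=(q-1)D$ and $q\le k<1$, boundedness gives $\int^\infty|D|\,dt<\infty$. As $\dot D$ is bounded, $D\to0$, and then $E\to0$.

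In the second case $E/D$ falls from $+\infty$ to $0$, reaching $0$ at a time $t_1$. Let $t_2$ be the last earlier time at which $E/D=\gamma$. On $[t_2,t_1]$, Eqs. (6) and (7) give $D(t)\le KD(t_2)e^{-2\gamma(t-t_2)}$. Since $\epsilon<\gamma$,
$$E(t_2)=\epsilon\int_{t_2}^{t_1}e^{\epsilon(t-t_2)}D\,dt\le\frac{\epsilon K}{\gamma}D(t_2)<\gamma D(t_2),$$
a contradiction. ∎

## IV. CANARDS

Limits below are taken along sequences, and we pass to subsequences without changing notation.

The equation $g(x)+H=0$ has a lower root $x_-\le-s$ for $H\le c_0$ and an upper root $x_+\ge s$ for $H\ge-c_0$. Both increase with $H$. For $|H|\le c_0$ there is also a middle root $x_m=-x_--x_+$, which lies in $[-s,s]$.

Consider uniformly bounded solutions of $\omega\,dx/d\theta=g(x)+h(\theta)$, where $\omega\to0$ and $h\to H$ uniformly. We use two standard facts.

* **(S1)** Suppose that at phases tending to $\theta'$ the solution tends to a point in the basin of a simple outer root. Then it converges to that root, locally uniformly after $\theta'$, for as long as the root stays simple. Where $|H|>c_0$, this applies to every solution.
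* **(S2)** On an interval where $|H|<c_0$, a subsequence follows $x_m$ up to some phase $\vartheta$, possibly an endpoint, and follows one outer root afterwards.

Fact (S1) is Tikhonov's theorem [8]. For (S2), choose a subsequence that converges at all rational phases. Let $\vartheta$ be the infimum of those at which the limit is not $x_m$, and apply (S1).

The important input is the one that just touches the lower fold:
$$H_c(\theta)=c_0-c(1-\cos\theta).$$
Unless stated otherwise, roots are evaluated at $H_c(\theta)$. For $c>c_0$, let $\theta_0\in(0,\pi)$ solve $H_c(\theta_0)=-c_0$. For $c\le c_0$, let $\theta_0=\pi$. For $0\le\vartheta\le\theta_0$, define two profiles on $[-\pi,\pi]$, named as in Ref. [9].

* The *headless canard* $X^-_\vartheta$ equals $x_m$ on $(0,\vartheta)$ and $x_-$ elsewhere.
* The *canard with head* $X^+_\vartheta$, defined for $c>c_0$, equals $x_m$ on $(0,\vartheta)$, $x_+$ on $(\vartheta,\theta_0)$, and $x_-$ elsewhere.

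Let $M^\pm(c,\vartheta)$ be their means. Both have the expansion integral
$$I_c(\vartheta)=\int_0^\vartheta g'(x_m)\,d\theta .$$
Now $-g'(x_-)=(x_m-x_-)(x_+-x_-)$ exceeds $g'(x_m)=(x_m-x_-)(x_+-x_m)$ on $(0,\theta_0)$, and $H_c$ is even. Hence, for $c>0$,
$$B(c):=-\int_{-\pi}^0g'(x_-)\,d\theta>I_c(\theta_0).\tag{8}$$

The input $H_c$ corresponds to $y=c-c_0$. For a periodic orbit, Eq. (3) then imposes the **balance condition**
$$M^\pm(c,\vartheta)=M_*(c):=c-c_0-\beta .\tag{9}$$

**Lemma 4.** There are amplitudes $0<c_1<c_0<c_2<1$ such that a profile satisfying Eq. (9) exists exactly when $c_1\le c\le c_2$. It is unique. Its jump phase $\vartheta(c)$ is continuous and vanishes only at $c_1$ and $c_2$. For $c\le c_0$ it is headless, with $\vartheta(c)<\pi$.

*Proof.* The mean $M^-$ increases strictly with $\vartheta$, the mean $M^+$ decreases strictly, and they agree at $\theta_0$. The functions $M^\pm(c,0)$ decrease with $c$, while $M_*$ increases.

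We have $M_*(0)<-s=M^-(0,0)$ and $M_*(c_0)=-\beta>-s\ge M^-(c_0,0)$. So $M_*(c)=M^-(c,0)$ has exactly one root, $c_1\in(0,c_0)$.

By the oddness of $g$, $M^+(c,0)\to0>M_*(c_0)$ as $c\downarrow c_0$. Also $M_*(1)>2s\ge M^+(1,0)$. So $M_*(c)=M^+(c,0)$ has exactly one root, $c_2\in(c_0,1)$.

Finally let $c\le c_0$. As a function of $H$, the root $x_+$ is concave, with value $\sqrt k$ and slope $1/(2k)$ at $H=0$. Since $\sqrt k<2\beta$ and $4k>1$,
$$M^-(c,\pi)=-\tfrac12\langle x_+\rangle\ge-\frac{\sqrt k}2-\frac{c_0-c}{4k}>M_*(c).\tag{10}$$
All the claims now follow from continuity and strict monotonicity. ∎

Define the continuous **shoreline function**
$$A(c)=I_c(\vartheta(c))\ \text{ for }c_1\le c\le c_2,\qquad A(c)=0\ \text{ otherwise}.\tag{11}$$
It is positive exactly on $(c_1,c_2)$.

**Lemma 5.** Let $\omega\to0$ and $\epsilon/\omega\to0$, and let the amplitude tend to $c\in[0,1]$. Any sequence of P1 orbits has a subsequence for which $x_*$ converges at almost every phase to a profile $X$ with these properties:

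1. $\int_{-\pi}^\pi[g'(X)]^+d\theta=A(c)$. If $A(c)>0$, then $X$ is the canard of Lemma 4.
2. There is a closed arc $J$ on which the convergence is uniform, $X<-s$, and $-\int_Jg'(X)\,d\theta>A(c)$.

*Proof.* The oscillation of $y_*$ is $O(\epsilon T)$, so $y_*$ tends to a constant $y_0$. Put $H=c\cos\theta-y_0$. By Eq. (3), $\langle x_*\rangle\to M:=y_0-\beta$. There are three cases.

*Case $H(0)<c_0$.* Since $\langle\varphi(x_*)\rangle=0<\varphi(-s)$, the orbit lies below $-s$ at some phase. By (S1), $X=x_-(H)$ everywhere. Thus $M_*(c)<M<M^-(c,0)$, so $c<c_1$.

*Case $H(0)>c_0$.* Here $y_0<c-c_0$. Suppose that $H(\pi)\ge-c_0$. Then also $y_0\le c_0-c$, so $y_0<0$ and $M<-\beta$. But $X=x_+(H)$ on $(0,\pi)$, and $X$ is a root almost everywhere on $(-\pi,0)$. This gives $X(\theta)+X(-\theta)\ge-s$, and so $M\ge-s/2>-\beta$, a contradiction.

Hence $H(\pi)<-c_0$ and $c>c_0$. By (S1), $X$ follows the outer roots and jumps at the two folds. It lies above $X_0^+$, so $M^+(c,0)<M<M_*(c)$ and $c>c_2$.

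In both of these cases $A(c)=0$ and $g'(X)<0$ almost everywhere. Any short arc on the lower root serves as $J$.

*Case $H(0)=c_0$.* Now $H=H_c$ and $M=M_*(c)$. At its minimum the orbit has $\dot x_*=0$. If $c=0$, this gives $\min x_*\ge-s-o(1)$, contradicting $M_*(0)<-s$. So $c>0$.

If $c>c_0$, then (S1) gives $X=x_-$ on $(\theta_0,2\pi)$, and (S2) gives $X=X_\vartheta^\pm$. If $c\le c_0$, apply (S2) on $(-\pi,0)$ and on $(0,\pi)$. The orbit must fall to $x_-$ before phase $\pi$, since otherwise $M\ge M^-(c,\pi)$, contrary to Eq. (10). So $X=X^-_\vartheta$.

In either event $X$ satisfies Eq. (9). By Eq. (8) we may take $J=[-\pi,-\delta]$ with $\delta$ small. ∎

## V. RESULTS

### A. The island is bounded

**Theorem 1.** Fix any $\epsilon>0$.

(a) The set of $(\omega,c)$ at which the system is not entrained is bounded.

(b) For $c\le1$ and every $\omega$, no iterate of $\Pi$ has an invariant Jordan curve, and the product of the multipliers of every periodic orbit is less than $1$. In particular, there are no Neimark-Sacker bifurcations.

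*Proof.* (a) Suppose that entrainment fails along an unbounded sequence. We may assume either that $c/(1+\omega)\to\infty$, or that $\omega\to\infty$ and $c/\omega\to\Lambda<\infty$.

*Strong forcing.* Take a P1 orbit. The trapping rectangle shows that $x_*$, $y_*$ and $\dot y_*$ are $O(c^{1/3})$. Let $U$ be the set of times at which $|x_*|<r_0$, where $\frac34r_0^2=k+\epsilon$. By Eq. (6), $V=\epsilon D^2+E^2$ satisfies
$$\dot V=2\epsilon qD^2-2\epsilon E^2 .$$
So $\dot V\le-2\epsilon V$ outside $U$, and $\dot V\le2kV$ on $U$. Entrainment follows once $U$ occupies less than the fraction $\epsilon/(k+\epsilon)$ of a period.

Let $h=c\cos\omega t-y_*$, and let $\chi$ be $x_*$ clipped to $[-r_0,r_0]$. The derivative of $\chi h$ has mean zero, so
$$\langle\mathbf 1_U\,(g(x_*)+h)\,h\rangle=-\langle\chi\dot h\rangle .$$
Dividing by $c^2$ gives
$$\langle\mathbf 1_U\cos^2\omega t\rangle\le r_0\,\omega/c+O(c^{-2/3})\to0 .$$
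The fraction occupied by $U$ therefore tends to zero, which is a contradiction.

*Fast forcing.* Put $\tilde x=x-(c/\omega)\sin\omega t$. For large fixed $r$, the rectangle $R=\{|\tilde x|\le r,\ |y|\le r+\Lambda+1\}$ traps all solutions for all late terms of the sequence. The averaged system is
$$\dot{\tilde x}=(k-\tfrac32\Lambda^2)\tilde x-\tilde x^3-y,\qquad \dot y=\epsilon(\tilde x-y+\beta).$$
It has one equilibrium, with $\tilde x=x_0\in(-\frac13,0)$.

The slope $p_0=k-\frac32\Lambda^2-3x_0^2$ is negative. This is immediate for $\Lambda\ge\frac12$. For $\Lambda<\frac12$, average Lemma 1 over $x_0+\Lambda\sin\theta$, along which $\langle\varphi\rangle=0$ and $\langle g'\rangle=p_0$. The equilibrium is thus a hyperbolic sink.

In coordinates centered on it, with $\alpha=-3x_0\in(0,1)$,
$$\dot\xi=p_0\xi+\alpha\xi^2-\xi^3-\eta,\qquad\dot\eta=\epsilon(\xi-\eta).$$
The function $W=e^{-2\alpha\eta/\epsilon}\left(\alpha\xi^2-\eta-\frac{\epsilon}{2\alpha}\right)$ satisfies
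$$\dot W=2\alpha e^{-2\alpha\eta/\epsilon}\left(p_0\xi^2-\xi^4+\alpha\xi^2\eta-\eta^2\right),$$
which is negative away from the origin. By LaSalle's principle, all orbits in $R$ converge to the sink.

The averaged time-$\tau$ map therefore has derivative of norm below $1/2$ on $R$ for some large $\tau$. First-order averaging [10], applied to the system together with its variational equation, gives $C^1$ convergence of the flows on bounded time intervals. So for late terms of the sequence, an iterate of $\Pi$ is a contraction of $R$. The system is then entrained, again a contradiction.

(b) By Eq. (2), $\int_0^t\varphi(x)$ is bounded, uniformly over solutions in $Q$. By Lemma 1, the integral of the divergence $g'(x)-\epsilon$ is at most $C-(\epsilon+\frac1{360})t$. Areas in $Q$ thus shrink exponentially. An invariant Jordan curve would enclose an invariant region of positive area in $Q$, which is impossible. The statement on multipliers follows from Liouville's formula. ∎

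### B. The shoreline

**Theorem 2.** Let $\delta>0$. For all sufficiently small $\epsilon$ and all $c\in[0,1]$, the following hold.

(a) If $\omega L\ge A(c)+\delta$, the system is entrained.

(b) If $\delta\le\omega L\le A(c)-\delta$, there is exactly one P1 orbit. One of its multipliers lies in $(-1,0)$, and the other is
$$-\epsilon^{\,1-A(c)/(\omega L)+o(1)}<-1 .$$
There is also an orbit of minimal period $2T$.

*Proof.* It suffices to treat sequences along which $\epsilon\to0$, the amplitude converges to $c$, and $\omega L\to\lambda\in(0,\infty]$. Write $A=A(c)$, choose any P1 orbits, and let $p=g'(x_*)$.

*Part (a), when $\omega\to0$.* Here $\lambda>A$, and Lemma 5 applies. Full periods contribute negatively to $\int p$, so on every time interval
$$\int p\,dt\le(A+o(1))/\omega .\tag{12}$$
Hence $\epsilon K_1\le\epsilon T^2e^{(A+o(1))/\omega}\to0$, and Lemma 2 gives stability.

To verify Eq. (7), choose $\nu\in(0,1)$ such that $A+3\nu$ is less than both $\lambda$ and $-\int_Jg'(X)\,d\theta$. Consider a solution in $Q$ while $D>0$ and $E\ge0$.

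First take an interval of length at most $2T$. Split it at the first time when $D\ge\nu_1:=\nu/(36\pi)$, if there is one. Before that time $q\le p+\frac92\nu_1$, because $|g''|\le9$ in $Q$. After it, $\int q\le\ln(3/\nu_1)$, because $q\le\dot D/D$ and $D\le3$. With Eq. (12), this gives
$$\int q\,dt\le(A+\nu)/\omega .$$

Next, during a passage through $J$ we have $x<x_*<0$, so $q\le p$. For a complete passage,
$$\int q\,dt\le-(A+2\nu)/\omega .$$

A general interval $[\sigma,t]$ consists of $N\ge(t-\sigma)/T-2$ complete passages and $N+1$ pieces of length at most $2T$. Therefore
$$\int_\sigma^tq\le\frac{A+3\nu}{\omega}-\frac{\nu}{2\pi}(t-\sigma).$$
This is Eq. (7) with $K=e^{(A+3\nu)/\omega}$ and $\gamma=\nu/(6\pi)$. Since $\epsilon K\to0$, Lemma 3 gives entrainment.

*Part (a), when $\omega\to\bar\omega\in(0,\infty]$.* Now $K_1$ is bounded, so Lemma 2 again gives stability. Along a subsequence $y_*$ tends to a constant $y_0$, and $x_*$ tends to a periodic solution $x_0$ of
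$$\dot x=g(x)-y_0+c\cos\bar\omega t,\tag{13}$$
with $\langle x_0\rangle=y_0-\beta$. If $\bar\omega=\infty$, subtracting $(c/\omega)\sin\omega t\to0$ removes the source from Eq. (13), and "periodic" means constant.

Let $x_1$ be any periodic solution of Eq. (13) with $-3/2\le x_1\le x_0$. Then $\langle g(x_1)\rangle=y_0$, so
$$\langle\varphi(x_1)\rangle=\langle x_1\rangle+\beta-y_0\le0 .$$
By Lemma 1, $\langle g'(x_1)\rangle<0$, so $x_1$ is hyperbolic and attracting. Two attracting fixed points of an increasing interval map are separated by one that is not attracting. Hence $x_1=x_0$, and all solutions starting between $-3/2$ and $x_0$ converge uniformly to $x_0$.

There is therefore a length $\ell\ge1$ such that $\int_\sigma^{\sigma+\ell}q\le-2$ for all these solutions and all starting times $\sigma$. By continuous dependence, there is $\gamma\in(0,1/(3\ell))$ with the following property for late terms of the sequence: $\int q\le-1$ on every interval of length $\ell$ where $D>0$ and $0\le E\le\gamma D$. So Eq. (7) holds with the constant $K=e^{1+k\ell}$, and Lemma 3 applies.

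*Part (b).* Here $0<\lambda<A$. By Lemma 5, $\int p\,dt=(A+o(1))/\omega$ on intervals whose ends are within unit time of the phases $0$ and $\vartheta(c)$. With Eqs. (5) and (12), this gives
$$\epsilon K_1=\epsilon^{1-A/\lambda+o(1)}\to\infty,\qquad\sum_{j\ge2}\epsilon^jK_j\le\epsilon^{2-A/\lambda+o(1)} .$$
The trace in Eq. (4) is thus $-\epsilon^{1-A/\lambda+o(1)}$, while $0<d<1$ and $e^{-\epsilon T}\to1$. So every P1 orbit has the stated multipliers.

Each such orbit has fixed point index $+1$ for $\Pi$ and $-1$ for $\Pi^2$. Both maps send $Q$ into its interior, so each has total index $1$. Hence the P1 orbit is unique, and $\Pi^2$ has a further fixed point. ∎

### C. Subharmonics

Write $\omega=\lambda/L$, and consider the upper part of the island,
$$\mathcal C=\{(c,\lambda):\ c_0<c<c_2,\ 0<\lambda<A(c)\}.$$
On $\mathcal C$, define $\vartheta_\lambda<\vartheta(c)$ by $I_c(\vartheta_\lambda)=\lambda$, and put
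$$\Delta_\pm=M^\pm(c,\vartheta_\lambda)-M_*(c),\qquad\rho(c,\lambda)=\frac{-\Delta_-}{\Delta_+-\Delta_-}.\tag{14}$$
Monotonicity of $M^\pm$ gives $\Delta_-<0<\Delta_+$.

The **firing ratio** $\rho$ takes every value in $(0,1)$. Indeed, for $c$ just above $c_0$ the balanced canard is headless, and $\rho\to0$ as $\lambda\uparrow A(c)$. For $c$ just below $c_2$ it has a head, and $\rho\to1$. The set $\mathcal C$ is open and connected.

We say that a source cycle $[-\pi,\pi]$ carries a *large pulse* if $x$ exceeds $s$ during it. In the original variable this threshold is $u\approx0.717$.

**Theorem 3.** Let $0<m<n$ be coprime. Let $\Gamma$ be any path in $\mathcal C$ whose endpoints have $\rho$ on opposite sides of $m/n$. For all sufficiently small $\epsilon$, at some point of $\Gamma$ with $\rho=m/n+o(1)$, the system has an asymptotically stable orbit of minimal period $nT$. Exactly $m$ of its $n$ cycles carry a large pulse, in the order given by the circle rotation by $m/n$.

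The proof rests on a description of one cycle. Let $S=[-3/2,-2s]$.

**Lemma 6.** Let $(c,\lambda)$ range over a compact subset of $\mathcal C$, and let $z$ range over a compact set not containing $0$. For small $\epsilon$ there is a continuous function $Y(c,\lambda)$ such that the following hold, uniformly as $\epsilon\to0$. Start a solution at time $t_a=-\pi/\omega$ with $x\in S$ and $y=Y+\epsilon Tz$.

1. If $z>0$, then $x$ converges in mean over the cycle to $X^-_{\vartheta_\lambda}$, and there is no large pulse. If $z<0$, it converges to $X^+_{\vartheta_\lambda}$, and there is a large pulse.
2. The cycle ends with $x$ in the interior of $S$. The value of $z$ has changed by $\Delta_-+o(1)$ in the first case and by $\Delta_++o(1)$ in the second.
3. With $p=g'(x)$ and $\zeta(t)=\int_{t_a}^t e^{\int_\sigma^tp}\,d\sigma$, we have $\epsilon\int_{t_a}^{t_a+T}\zeta\,dt\to0$.

*Proof.* *A reference canard.* Let $\theta_1=(\vartheta_\lambda+\theta_0)/2$. Solve the first equation of (1) with $y$ held constant and $x(t_a)=-1$. The value of $x$ at phase $\theta_1$ decreases strictly with $y$. By (S1), it tends to the lower root for fixed $y$ slightly above $c-c_0$, and to the upper root for fixed $y$ slightly below.

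So there is a unique $y_c$ for which this value equals $x_m(\theta_1)$. It depends continuously on $(c,\lambda)$ and tends to $c-c_0$. By (S1) and (S2), the corresponding solution $x_c$ follows $x_-$ on $(-\pi,0)$ and $x_m$ on $(0,\theta_1)$.

Let $\Psi(\theta)$ be the integral of $g'$ along this limit from $0$ to $\theta$. It decreases on $[-\pi,0]$ and increases on $[0,\theta_1]$. Moreover,
$$\Psi(0)=0,\qquad\Psi(\vartheta_\lambda)=\lambda,\qquad\Psi(-\pi)=B(c)>\lambda .$$

Set
$$Y=y_c-\frac{\epsilon T}{2\pi}\int_{-\pi}^0(x_--M_*)\,d\theta .$$
For the solution in the lemma, write $y-y_c=\epsilon TZ(\theta)$. Then
$$dZ/d\theta=(x-M_*+o(1))/2\pi .\tag{15}$$
So $Z$ is uniformly Lipschitz. Since $x$ follows $x_-$ on $(-\pi,0)$, we have $Z(0)=z+o(1)$.

*Departure from the canard.* Let $w=x-x_c$, and let $q$ now be the secant slope of $g$ between $x$ and $x_c$. Then
$$w(t)=w(t_a)e^{\int_{t_a}^tq}-\epsilon T\int_{t_a}^tZ(\omega\sigma)\,e^{\int_\sigma^tq}\,d\sigma .\tag{16}$$
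On the phases $[-\pi,-\pi/2]$, $q$ is bounded above by a negative constant. There $w$ decays exponentially in $t$, up to an error $O(\epsilon T)$.

Let $t_e$ be the first later time at which $|w|=\omega$, or the time of phase $\theta_1$ if that comes sooner. Since $\omega T=2\pi$, we have $\int_{t_a}^{t_e}|w|\,dt=O(1)$. Up to $t_e$, therefore, both $e^{\int_\sigma^tq}$ and $e^{\int_\sigma^tp}$ are within bounded factors of
$$e^{\int_\sigma^tg'(x_c)}=e^{[\Psi(\omega t)-\Psi(\omega\sigma)+o(1)]/\omega}.$$

Recall that $\epsilon=e^{-\lambda/\omega}$. Equation (16) shows that $w$ is exponentially small in $1/\omega$ from phase $-\pi/2$ up to any fixed phase below $\vartheta_\lambda$. For $\theta\ge\vartheta_\lambda/2$, the integral in Eq. (16) concentrates at the minimum of $\Psi$. The first term is negligible in comparison, because $B(c)>\lambda$. Thus, up to $t_e$,
$$w=-(z+o(1))\,\epsilon T\int_{t_a}^te^{\int_\sigma^tq}\,d\sigma=-\operatorname{sgn}(z)\,e^{[\Psi(\theta)-\lambda+o(1)]/\omega}.$$
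It follows that
$$\omega t_e\to\vartheta_\lambda,\qquad w(t_e)=-\omega\operatorname{sgn}z,\qquad\zeta(t_e)=O\big(\omega/(\epsilon T)\big).\tag{17}$$

*The jump.* Near phase $\vartheta_\lambda$, both $p$ and $q$ exceed a positive constant while $|w|$ is below a small fixed number $\nu$. After $t_e$ we have $(\ln|w|)^{\displaystyle\cdot}=q+O(\epsilon T/\omega)$. So $|w|$ grows exponentially from $\omega$ to $\nu$, in time $O(\ln(1/\omega))=o(T)$. During this growth $\int|w|\,dt=O(1)$, and hence
$$\int p\,dt=\ln(1/\omega)+O(1).$$

After a further bounded time, $x$ is close to $x_-$ if $z>0$ and close to $x_+$ if $z<0$. From then on (S1) applies, and in the second case the solution drops to $x_-$ at $\theta_0$. A cycle with $z>0$ cannot reach $s$, since (S1) would then carry it to $x_+$. This proves statement 1. Statement 2 follows from Eq. (15) and $-3/2<x_-(\pi)<-2s$.

*The integral of $\zeta$.* Consider a small window $|\theta-\vartheta_\lambda|\le\delta$. Before $t_e$, $\zeta$ increases there, because $\dot\zeta=p\zeta+1$ and $p>0$. After $t_e$, the jump amplifies by at most $O(1/\omega)$, and then $p<0$. By Eq. (17), $\zeta\le C/(\epsilon T)$ in the window, with $C$ independent of $\delta$. The window therefore contributes at most $C\delta/\pi$ to $\epsilon\int\zeta\,dt$.

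Outside the window, statement 1 gives $\zeta\le e^{(\lambda-\delta')/\omega}$ for some $\delta'>0$, and this contributes $o(1)$. Letting $\delta\to0$ proves statement 3. ∎

*Proof of Theorem 3.* Choose a subpath $\Gamma'$ on which $|\rho-m/n|\le1/(4n^2)$ and whose endpoints still have $\rho$ on opposite sides of $m/n$.

Measure $z$ in units of $\Delta_+-\Delta_-$, and start from $z_0=1/(2n)$ with any $x\in S$. By Lemma 6, as long as $z_j$ stays away from zero,
$$z_{j+1}=z_j-\rho+\mathbf 1_{\{z_j<0\}}+o(1).\tag{18}$$

With $\rho=m/n$ and no error term, this is a rotation of the interval $[-m/n,\,1-m/n)$. The orbit of $z_0$ consists of odd multiples of $1/(2n)$. It closes after $n$ steps, and exactly $m$ of its points are negative.

On $\Gamma'$, the true values differ from these by at most $1/(4n)+o(1)$ for $j\le n$. So they have the same signs, Lemma 6 applies to all $n$ cycles, and
$$z_n-z_0=m-n\rho+o(1).$$

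This difference has opposite signs at the two ends of $\Gamma'$, for every $x\in S$. The change in $x$ over $n$ cycles has opposite signs at the two ends of $S$, for every point of $\Gamma'$. By the Poincaré-Miranda theorem, both vanish at some point of $S\times\Gamma'$. This gives an orbit of period $nT$ with the stated pulses, at a point where $\rho=m/n+o(1)$. The period is minimal because $m$ and $n$ are coprime.

It remains to prove stability, for which we estimate $K_1$ with $\tau=nT$. Pairs $(\sigma,t)$ in the same cycle contribute $o(1/\epsilon)$, by statement 3 of Lemma 6 and $e^{\epsilon\tau}\to1$.

Suppose instead that $\sigma$ lies in an earlier cycle than $t$. In the limit, the phase integral of $p$ from $\sigma$ to the end of its cycle is at most $\lambda-\delta'$, for a fixed $\delta'>0$. Every integral starting at the beginning of a cycle is nonpositive, because $B(c)>\lambda$. Such pairs therefore contribute at most $n^2T^2e^{(\lambda-\delta'+o(1))/\omega}=o(1/\epsilon)$.

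Thus $\epsilon K_1\to0$, and Lemma 2 completes the proof. ∎

These orbits are hyperbolic, so each persists on an open set of source parameters.

## VI. DISCUSSION

We first compare the theorems with Hellen's map [7]. Theorem 1 applies at exactly its parameter values. It proves that complex behavior is confined to a bounded part of the whole parameter quadrant, and it explains why no torus bifurcation appears among the computed borders.

Theorem 2 identifies the high-frequency shoreline as a period-doubling border and excludes coexisting attractors beyond it. For $c\le1$, the largest frequency at which entrainment fails is
$$f_{\max}=\frac{\max_cA(c)+o(1)}{2\pi\ln(1/\epsilon)} .$$
At $\epsilon=0.01$ the P$n$ orbits were seen up to $f\approx5\epsilon$. The formula shows that the island's extent does not scale with $\epsilon$.

In Theorem 3, the choice $m=1$ gives the P$n$ pulse pattern for every $n$, including P5 and P7. The choice $m=n-1$ gives the period-$n$ pattern. All intermediate fractions occur as well. This does not conflict with the absence of P5 and P7 in Ref. [7], since the required $\epsilon$ depends on $n$.

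Alexander, Doedel and Othmer [3] analyzed phase locking of forced excitable systems through a circle map in the singular limit. Coombes and Osbaldestin [6] obtained period adding in a piecewise linear model. Sato and Doi [4] and Barnes and Grimshaw [5] computed partial maps for the cubic model. Threshold maps like Eq. (18) go back to Nagumo and Sato [11]. Here that map is derived from the smooth equations, together with its coefficients and the stability of the resulting orbits.

Burke et al. [12] and Wang, Vo and Kaper [13] located canards in forced van der Pol and FHN systems, working near the canard point of the unforced system. Melland, Curtu and Aminzare [14] studied spike adding for $\omega\ll\epsilon$. Our rest state is a fixed distance from the fold, the amplitude does not tend to zero, and the decisive scale is $\omega\sim1/\ln(1/\epsilon)$. Canards of scalar equations with a slow periodic phase were studied by Guckenheimer and Ilyashenko [15]. Medvedev and Yoo [16] described period doubling as a fixed point enters the canard layer of a return map.

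Lloyd [17] proved global stability for the strongly forced van der Pol equation with large parameter. Bin, Cecconi and Marconi [18] gave contraction and dwell-time criteria for FHN trajectories. The strong-forcing part of Theorem 1 uses the same quadratic metric and dwell-time idea. Its fast-forcing part uses the familiar averaged FHN system [19], and $W$ is the classical first integral at a canard point [13], used here as a global Lyapunov function. The sharp threshold in Theorem 2 comes instead from the one-sided criterion of Lemma 3.

The results have limits. The bound in Theorem 1 is not explicit. Theorems 2 and 3 are asymptotic, and we make no claim that they are quantitatively accurate at $\epsilon=0.01$. Theorem 2 does not describe the band $\omega L\to0$, which contains the low-frequency side of the island. We have also not proved the chaos seen between the subharmonic regions.

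## VII. CONCLUSION

For every recovery rate, the sinusoidally driven excitable FHN oscillator is globally entrained outside a bounded set of source parameters. For slow recovery, a balance condition on the mean voltage selects the canard followed by the P1 orbit. Entrainment is lost when the expansion along this canard exceeds $1/\epsilon$ in exponential order, which gives the shoreline $\omega\ln(1/\epsilon)=A(c)$. Inside the island, the same balance fixes the fraction of source cycles that fire, and every rational fraction between 0 and 1 is realized by a stable subharmonic.
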